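\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Irreducible components of Dwork's accessory parameter curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Heun equations in odd characteristic $p$ with prescribed local exponents
and nilpotent $p$-curvature form a plane curve of degree $p$. We determine its
irreducible components, with their degrees and multiplicities, for every $p$
and all exponents. There are never more than five. The proof goes through the
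spectral curves of Heun polynomials, and alternates between characteristic $0$
and characteristic $p$.
\end{abstract}

\section*{Introduction}

In \cite{Dwork} Dwork studied the variety of Fuchsian operators in
characteristic $p$ whose $p$-curvature is nilpotent. An operator of order two
with $r$ singular points and given exponents depends on $r-3$ moduli for the
points and on $r-3$ accessory parameters. Nilpotence cuts out a finite cover of
the moduli space of the points, and the description of this cover is known as
Dwork's \emph{accessory parameter problem}. The same covers occur in Mochizuki's
$p$-adic Teichm\"uller theory \cite{Mochizuki}. By \cite{BW} they also
parametrize deformation data, which govern the bad reduction of Galois covers.
Beukers \cite{Beukers} examined the case $r=4$ with vanishing exponents, and
Mochizuki proved connectedness results for the locus where the $p$-curvature is
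zero. Bouw \cite{Bouw} studied the existence and the dimension of the other
strata, and found their components in some examples. As far as we know, the
decomposition of the whole cover into irreducible components has remained open
even for $r=4$.

Here we determine this decomposition for $r=4$, for all odd $p$ and all
exponents. We do not treat $r\geq5$. In Section~\ref{sec1} we write Dwork's
curve as a union of spectral curves of Heun polynomials. Section~\ref{sec2}
describes the singularities of these spectral curves and deduces their
irreducibility for most parameters. The remaining parameters are the subject of
Section~\ref{sec3}.

\medskip
To state the results, fix an algebraically closed field $\kappa$ of
characteristic $p\neq2$, where $p=0$ is allowed. For
$\theta=(\theta_0,\dots,\theta_3)\in\kappa^4$ put
$\nu=\frac12\sum_i\theta_i-1$ and
\[
\begin{split}
 H_\theta={}&x(x-s)(x-t)\Big(\partial^2+\Big(\frac{1-\theta_1}{x-s}
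   +\frac{1-\theta_2}{x-t}+\frac{1-\theta_3}{x}\Big)\partial\Big)\\
   &+\nu(\nu-\theta_0)\,x
   -\tfrac14s(\theta_2+\theta_3-1)^2-\tfrac14t(\theta_1+\theta_3-1)^2 ,
\end{split}
\]
where $\partial=\dd/\dd x$. Then $H_\theta y=qy$ is Heun's equation with exponent
differences $\theta_0,\dots,\theta_3$ at $\infty,s,t,0$. The last two terms only
normalize the accessory parameter $q$. Up to rescaling $x$, these equations
correspond to the points $(s:t:q)\in\PP^2$ outside the three lines
\[
   L_1=\{t=0\},\qquad L_2=\{s=0\},\qquad L_3=\{s=t\}.
\]

Let $p>0$. The $p$-curvature can be nilpotent only if $\theta\in\FF_p^4$, and it
is then nilpotent if and only if the equation has a nonzero polynomial solution
(\cite{Bouw}, \S1.1). So Dwork's curve is defined by the determinant $V_\theta$ of
$q-H_\theta$, acting on the free $\kappa[x^p]$-module $\kappa[x]$. This is a form
of degree $p$ in $s,t,q$, monic in $q$.

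We attach four integers to $\theta$. Start with integers $n_0,\dots,n_3$ of odd
sum such that $2n_0\equiv\sum_i\theta_i$ and $n_0+n_i\equiv\theta_0+\theta_i$
for $i=1,2,3$, and replace them by their absolute values. As long as
$\sum n_i>p$, subtract $(\sum n_i-p)/2$ from each of them and take absolute
values again. This process stops (Section~\ref{sec1.3}). We keep the notation
$n_i$ for the result and put $\delta=(p-\sum n_i)/2$.

\begin{thmA}
We have
\[
   V_\theta=Q_0\,Q_1\,Q_2\,Q_3\,D^2 ,
\]
where $Q_0,\dots,Q_3,D$ are the forms of degrees $n_0,\dots,n_3,\delta$ given in
\eqref{factors}. They are squarefree and pairwise coprime. Those of positive
degree are irreducible over $\kappa$, with the following exception. If $n_i\geq3$
is odd, then $Q_i$ has two irreducible factors when exactly two of the other
$n_j$ vanish, and $\min(n_i,4)$ when all three vanish. In particular, Dwork's
curve has at most five irreducible components.
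\end{thmA}

The five factors belong to a family which makes sense in any characteristic. Let
$n\geq1$ be an integer with $\sum_i\theta_i=2n$ in $\kappa$. Then $H_\theta$
preserves the polynomials of degree $<n$, and its eigenvectors in this space are
the Heun polynomials. We call its characteristic polynomial
$F\in\kappa[s,t,q]$ the \emph{spectral polynomial}. We say that $(n,\theta)$ is
\emph{resonant} if $0<p<n$, or if some $\theta_i$ is one of $1,\dots,n-1$.

\begin{thmB}
If $(n,\theta)$ is resonant, then $F$ is reducible. Otherwise $F$ is squarefree,
and it is irreducible unless $n\geq3$ is odd and the $\theta_i$ form two pairs of
equal elements. In that case $F$ has two irreducible factors if the $\theta_i$
are not all equal, and $\min(n,4)$ if they are.
\end{thmB}

The closest earlier result is due to Eremenko, Gabrielov, Mondello and Panov
\cite{EGMP}. They prove that the four classical factors of the Lam\'e spectral
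polynomial are irreducible over $\mathbb{C}$. This is the case of Theorem~B where
three of the $\theta_i$ are $\pm\frac12$. Their proof uses flat singular metrics
on tori, and the plane curves in question turn out to be smooth. Theorem~B also
covers the four polynomials whose zeros are the band edges of a Treibich--Verdier
potential $\sum_il_i(l_i+1)\wp(z+\omega_i)$, see \cite{Takemura}, \S5. These have
$\theta_i=\pm(l_i+\frac12)$, so they are irreducible whenever the integers
$l_i\geq0$ do not form two equal pairs. The two sources of reducibility in
Theorem~B, a vanishing coupling and a reflection symmetry, are familiar for
tridiagonal matrices; compare \cite{Shapiro}.

In general the curve $F=0$ has tacnodes on the lines $L_i$. For half-integral
exponents there can be so many of them that B\'ezout's theorem does not exclude a
factorization. We then reduce modulo a prime just below the range of good
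reduction. The reduction contains a spectral curve of smaller degree which has
good reduction at that prime, and which is therefore irreducible by induction. A
trace relation shows that the rest of the reduction cannot contain a factor of
$F$. This way of organizing an induction along the primes is similar in outline
to the one in \cite{Khare}.

\section{Spectral curves of Heun operators}\label{sec1}

The spectral polynomial is a tridiagonal determinant. In this section we read off
its symmetries and a rule for splitting it, and we apply both to $V_\theta$. The
formulas of Sections~\ref{sec1.1} and~\ref{sec1.2} hold over any
$\ZZ[\frac12]$-algebra.

\subsection{The tridiagonal matrix}\label{sec1.1}

Suppose that $\sum\theta_i=2n$, and put $k_i=\theta_0+\theta_i-n$ for $i=1,2,3$.
Thus
\[
  \theta_0=\tfrac12(n+k_1+k_2+k_3),\qquad \theta_i=n+k_i-\theta_0 .
\]
We write $F=F(n;k)=F(n;k_1,k_2,k_3)$, with $F(0;k)=1$. The $\theta_i$ form two
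equal pairs if and only if two of the $k_i$ vanish. They are all equal if and
only if $k=0$. Put
\begin{equation}\label{entries}
\begin{gathered}
  m_i(j)=\tfrac12(n-1+k_i)-j,\qquad
  b_j=q+s\,m_1(j)^2+t\,m_2(j)^2,\\
\begin{aligned}
  \pi_j&=j(j-\theta_0)(n-j)(n-j-\theta_3)\\
       &=\tfrac14\,j(n-j)\big(k_3^2-(n+k_1+k_2-2j)^2\big).
\end{aligned}
\end{gathered}
\end{equation}
For $l=n-1-j$, a direct computation gives
\begin{equation}\label{action}
  (q-H_\theta)\,x^l=-j(j-\theta_0)\,x^{l+1}+b_j\,x^l-st\,l(l-\theta_3)\,x^{l-1}.
\end{equation}
So $F$ is the determinant of a tridiagonal matrix with diagonal
$b_0,\dots,b_{n-1}$, in which the two entries joining $j-1$ and $j$ have product
$st\pi_j$. It is homogeneous of degree $n$ and monic in $q$. Factors of $F$ will
always be taken monic in $q$.

Let $\Delta_{u,v}$ be the principal minor on the indices $u,\dots,v$, with
$\Delta_{u,u-1}=1$. Euler's identity for continuants says that, for
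$0\leq j<j'<n$,
\begin{equation}\label{euler}
\begin{split}
  F\,\Delta_{j+1,j'-1}={}&\Delta_{0,j'-1}\,\Delta_{j+1,n-1}\\
   &-(st)^{j'-j}\,\pi_{j+1}\cdots\pi_{j'}\,\Delta_{0,j-1}\,\Delta_{j'+1,n-1}.
\end{split}
\end{equation}

Set
\[
  c=\tfrac14\big(n^2+k_1^2+k_2^2+k_3^2-1\big)
   =\tfrac14\big(\theta_0^2+\dots+\theta_3^2-1\big),
\]
and define points $P_i(m)\in L_i$ by
\[
  P_1(m)=(1:0:-m^2),\quad P_2(m)=(0:1:-m^2),\quad P_3(m)=(1:1:m^2-c).
\]
Then $F$ cuts out on $L_i$ the divisor $\sum_{j=0}^{n-1}P_i(m_i(j))$. For
$i=1,2$ this is clear from \eqref{action}. For $s=t=1$ the operator $H_\theta$ is
triangular in the basis $(x-1)^{n-1-j}$, with diagonal entries $m_3(j)^2-c$. We
call the elements $m_i(j)$ the \emph{labels} of $F$ on $L_i$.

\subsection{Symmetries and splitting}\label{sec1.2}

Up to adding a constant, the operator $H_\theta$ is invariant under translations
of $x$ and treats the three finite singular points alike. Hence a permutation of
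$k_1,k_2,k_3$ changes $F$ by a fixed linear substitution in $(s,t)$, followed by a
shift of $q$ by a linear form in $s,t$. This permutes the lines $L_i$ and
preserves the labels. The sign changes in the next lemma are a form of the known
$D_4$ symmetry of Heun's equation, see e.g.\ \cite{Ruijsenaars}.

\begin{lem}\label{split}\
\begin{enumerate}
\item $F(n;k)$ is even in each $k_i$.
\item If $\theta_0$ is the image of an integer $e$ with $0\leq e\leq n$, then
\[
   F(n;k)=F(e;k+n-e)\,F(n-e;k-e),
\]
where the integers are added to each $k_i$. Both factors have the same constant
$c$ as $F$. The first has the labels $m_i(j)$ with $j<e$, the second those with
$j\geq e$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we may work over $\QQ[k_1,k_2,k_3]$. By \eqref{entries}, $F$ is even in
$k_3$. By permutation, changing the sign of $k_1$ or $k_2$ can only shift $q$ by a
linear form. The shift is zero, because the coefficient
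$\sum_j(s\,m_1(j)^2+t\,m_2(j)^2)$ of $q^{n-1}$ is even in $k_1$ and $k_2$.

In (ii) we have $\pi_e=0$, so $F=\Delta_{0,e-1}\Delta_{e,n-1}$. The two quadruples
on the right have exponents $(n,k_1,k_2,k_3)$ and
$(-e,\theta_1,\theta_2,\theta_3)$. Substituting them into \eqref{entries} gives
the entries $b_j,\pi_j$ for the first, and $b_{e+j},\pi_{e+j}$ for the second.
\end{proof}

Changing the signs of two $k_i$ permutes $\theta_0,\dots,\theta_3$ by a double
transposition. So part (ii) can be applied to any of the four exponents. Changing
all three signs replaces each $\theta_i$ by $n-\theta_i$. In particular,
resonance does not depend on the signs of the $k_i$. If $(n,\theta)$ is resonant,
then either part (ii) applies with $0<e<n$, or $\pi_p=0$ with $0<p<n$. This proves
the first assertion of Theorem~B.

\subsection{Dwork's polynomial}\label{sec1.3}

Let $p>0$ and $\theta\in\FF_p^4$. Choose $n\in\{1,\dots,p\}$ with
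$2n\equiv\sum\theta_i$. The $\kappa[x^p]$-span of $1,\dots,x^{n-1}$ is stable
under $H_\theta$. On the quotient, \eqref{action} gives a tridiagonal matrix with
indices $j=-1,\dots,n-p$. Its diagonal entries $b_{-1-i}$ and its products
$st\pi_{-i}$ are those of $F(p-n;-k)$. Hence
\begin{equation}\label{V}
   V_\theta=F(n;k)\,F(p-n;k).
\end{equation}
As a function of $(n,k)\in\FF_p^4$, this is even in each of the four variables.
Moreover, $H_\theta$ does not change when $\theta_0$ is replaced by $-\theta_0$,
and this subtracts $\theta_0=\frac12(n+k_1+k_2+k_3)$ from all four variables. So
the process described in the introduction does not change $V_\theta$. Each of its
steps keeps $\sum n_i$ odd and lowers $\sum n_i^2$ by $p(\sum n_i-p)$, so it
stops. For the resulting integers we put
\begin{equation}\label{factors}
\begin{gathered}
 Q_0=F(n_0;n_1,n_2,n_3),\qquad Q_1=F(n_1;n_0,n_3,n_2),\\
 Q_2=F(n_2;n_3,n_0,n_1),\qquad Q_3=F(n_3;n_2,n_1,n_0),\\
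 D=F(\delta;\ \delta+n_2+n_3,\ \delta+n_1+n_3,\ \delta+n_1+n_2).
\end{gathered}
\end{equation}

\begin{prop}\label{five}
We have $V_\theta=Q_0Q_1Q_2Q_3D^2$, and the five forms are pairwise coprime.
\end{prop}

\begin{proof}
Put $K=n_1+n_2+n_3$, so that $p-n_0=2\delta+K$. We apply Lemma~\ref{split} four
times, with $e=\delta,n_3,n_2,n_1$, changing signs between the steps:
\begin{align*}
 F(2\delta+K&;-n_1,-n_2,-n_3)\\
  &=D\cdot F(\delta+K;\,-\delta-n_1,\,-\delta-n_2,\,\delta+n_3)\\
  &=DQ_3\cdot F(\delta+n_1+n_2;\,-\delta-n_1-n_3,\,\delta+n_2+n_3,\,-\delta)\\
  &=DQ_3Q_2\cdot F(\delta+n_1;\,\delta+K,\,-\delta-n_3,\,-\delta-n_2)\\
  &=DQ_3Q_2Q_1D .
\end{align*}
With \eqref{V} this gives the formula.

Now consider the doubled labels $2m$ on $L_1$, as integers. For $Q_0Q_1$ they have
the parity of $n_0+n_1-1$, and $|2m|<n_0+n_1$. For $Q_2Q_3$ and $D$ they have the
other parity, with $|2m|<n_2+n_3$ for $Q_2Q_3$ and
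$n_2+n_3<2m<n_2+n_3+2\delta$ for $D$. The sum and the difference of two integers
from different groups are therefore nonzero. They are less than $p$ in absolute
value if they are odd, and less than $2p$ if they are even. So they are prime to
$p$, and no two of $Q_0Q_1$, $Q_2Q_3$, $D$ have a common zero on $L_1$. The same
holds for $Q_0Q_2$, $Q_1Q_3$, $D$ on $L_2$. Hence the five forms are pairwise
coprime.
\end{proof}

\section{The singularities of spectral curves}\label{sec2}

Throughout this section $(n,\theta)$ is not resonant, and $\Sigma\subset\PP^2$ is
the curve $F=0$. In particular $\pi_1,\dots,\pi_{n-1}$ are nonzero. We show that
two components of $\Sigma$ can meet only at certain tacnodes on the lines $L_i$,
and we compute the orders of these. B\'ezout's theorem then reduces Theorem~B to
the following parameters.

\begin{defn}
A quadruple of integers $(n;k)$ is \emph{critical} if $k_i\geq0$ and
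$k_i\equiv n-1\pmod2$ for all $i$, at most one $k_i$ is zero, and
$k_1+k_2+k_3<n$.
\end{defn}

\subsection{Smoothness outside the three lines}

The differential form in the next proof is the logarithmic differential of
Stieltjes' energy, the master function of the Bethe ansatz. We use the well-known
principle that such a function generates a Lagrangian subvariety.

\begin{lem}\label{smooth}
The scheme $\Sigma$ is smooth outside $L_1\cup L_2\cup L_3$. In particular, $F$ is
squarefree.
\end{lem}

\begin{proof}
Put $s=1$ and suppose that $(t_0,q_0)$ is a singular point with $t_0\neq0,1$. Then
$F=0$ in the ring $B=\kappa[t,q]/(t-t_0,q-q_0)^2$. The coefficients
$j(j-\theta_0)$ in \eqref{action} are units for $0<j<n$. Solving for the
coefficients from the top, we get a monic $y\in B[x]$ of degree $n-1$ with
$H_\theta y=qy$.

Write $x_1=1$, $x_2=t$, $x_3=0$. The multiplicity $r$ of a root of the reduction of
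$y$ satisfies $r(r-\theta_i)=0$ at $x_i$, and $r(r-1)=0$ elsewhere. Since $0<r<n$
and there is no resonance, all roots are simple and different from the $x_i$. So
$y=\prod_\alpha(x-z_\alpha)$ over $B$, and we can form the closed differential
\[
  \omega=2\sum_{\alpha<\beta}\dd\log(z_\alpha-z_\beta)
     +\sum_{\alpha,i}(1-\theta_i)\,\dd\log(z_\alpha-x_i)\ \in\ \Omega^1_{B/\kappa}.
\]
The differential equation at $x=z_\alpha$ says that the coefficient of
$\dd z_\alpha$ vanishes. Using also the equation at $x=t$, we find
\[
  \omega=(1-\theta_2)\,\frac{y'(t)}{y(t)}\,\dd t=\frac{q-\ell(t)}{t(t-1)}\,\dd t
\]
for some $\ell\in\kappa[t]$. Now $\dd\omega=0$ gives $\dd q\wedge\dd t=0$. But
$\dd q\wedge\dd t$ is a basis of $\Omega^2_{B/\kappa}\otimes_B\kappa$, a
contradiction. The last assertion follows because no $L_i$ is contained in
$\Sigma$.
\end{proof}

\subsection{The points on the three lines}

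The labels on $L_i$ are distinct elements of $\kappa$. So a point of
$\Sigma\cap L_i$ comes from a single label or from two opposite labels. In the
first case we call it \emph{simple}; there $\Sigma$ is smooth and transversal to
$L_i$. We treat the second case on $L_1$, and allow mixed characteristic for later
use.

\begin{lem}\label{local}
Let $R$ be $\kappa$ or, if $p>0$, the Witt ring $W(\kappa)$. Let $k\in R^3$ be
nonresonant over $\kappa$. Suppose that $m_1(j)=-m_1(j')$ in $R$, with
$0\leq j<j'<n$. Put $a=j'-j$ and $s=1$. Then there is a coordinate $w=q-\phi(t)$ at
$P_1(m_1(j))$ such that, in $R[[t,w]]$,
\[
   F=u\,(w^2-u't^a),\qquad \Delta_{j+1,n-1}\equiv u''w \pmod{t^a},
\]
with units $u,u',u''$.
\end{lem}

\begin{proof}
We have $m_1(i)^2-m_1(j)^2=(i-j)(i-j')$, which is a unit for the other indices $i$.
Hence $\Delta_{0,j-1}$, $\Delta_{j+1,j'-1}$ and $\Delta_{j'+1,n-1}$ are units at our
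point. By Hensel's lemma, $\Delta_{0,j'-1}$ and $\Delta_{j+1,n-1}$ are unit
multiples of $q-\phi_1$ and $q-\phi_2$, with $\phi_1,\phi_2\in R[[t]]$. By
\eqref{euler}, the lemma holds with $\phi=\phi_1$ once we know that
\begin{equation}\label{phi}
    \phi_1\equiv\phi_2 \pmod{t^a}.
\end{equation}
Note that $k_1=j+j'+1-n$. Both series are defined over
$\ZZ[\frac12,\frac1{(n-1)!}][k_2,k_3]$, and this ring maps to $R$. So it suffices to
prove \eqref{phi} over $\QQ(k_2,k_3)$. We do this with formal Floquet solutions.

Let $J$ be an indeterminate, $\Lambda=\QQ(k_2,k_3,J)$ and $S=\Lambda[[x,t/x]]$. By
\eqref{action}, $H_\theta$ acts on $x^{n-1-J}S$ as the sum of the
$\Lambda[[t]]$-linear diagonal operator
$x^{n-1-J-i}\mapsto-m_1(J+i)^2x^{n-1-J-i}$ and of an operator which raises the order
in $S$. The diagonal entries are distinct. Solving order by order, we see that
there is exactly one $\Phi(J)\in\Lambda[[t]]$ for which $H_\theta y=\Phi(J)y$ has a
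solution $y\in x^{n-1-J}S^\times$. By the three-term recursion \eqref{action}, it is
the root $q=-m_1(J)^2+O(t)$ of
\begin{equation}\label{cf}
  b_J=\cfrac{t\pi_J}{b_{J-1}-\cfrac{t\pi_{J-1}}{b_{J-2}-\cdots}}
     +\cfrac{t\pi_{J+1}}{b_{J+1}-\cfrac{t\pi_{J+2}}{b_{J+2}-\cdots}}\;.
\end{equation}
A second solution of the same differential equation is
\[
  y\int x^{\theta_2+\theta_3-2}\,(1-x)^{\theta_1-1}\,(1-t/x)^{\theta_2-1}\,
     y^{-2}\,\dd x .
\]
Here we integrate term by term, which is possible because $J$ is an indeterminate.
This solution lies in $x^{n-1-J'}S^\times$ with $J'=j+j'-J$. Uniqueness gives
$\Phi(J)=\Phi(j+j'-J)$.

Modulo $t^a$, equation \eqref{cf} involves only the $b_{J+i}$ with $|i|<a$. So
$\Phi(J)\bmod t^a$ has no pole at $J=j$ or at $J=j'$. Since $\pi_0=0$, its value at
$J=j$ is $\phi_1\bmod t^a$. Since $\pi_n=0$, its value at $J=j'$ is
$\phi_2\bmod t^a$. This proves \eqref{phi}.
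\end{proof}

If $a$ is odd, then $\Sigma$ has a single branch at the point. If $a=2m$, it has two
smooth branches, transversal to the line, which meet with multiplicity $m$. We then
call the point a \emph{tacnode of order $m$}.

The line $L_i$ contains a tacnode if and only if $k_i$ is the image of an integer
which is congruent to $n-1$ modulo $2$ and has absolute value at most $n-3$. Such
an integer is unique, and we denote it again by $k_i$. The tacnodes on $L_i$ are
then the points $P_i(m)$, of order $m$, for
\[
   1\leq m\leq\mu_i:=\tfrac12(n-1-|k_i|).
\]

\subsection{Numerical conditions on a factor}

\begin{prop}\label{bezout}
If $F$ is reducible, then either $n\geq3$ is odd and two of the $k_i$ vanish, or
$(n;k)$ is, up to signs, the image of a critical quadruple.
\end{prop}

\begin{proof}
Let $F=GG'$, with degrees $d,d'\geq1$. The two curves meet only at tacnodes, and
$dd'$ is the sum of the orders of these tacnodes. Suppose that $f$ of them lie on
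$L_i$. Then $f\leq\min(d,d')$, and their orders add up to at most
\[
  \tfrac12f(n-|k_i|-f)\ \leq\ \tfrac12f(n-f)\Big(1-\frac{|k_i|}n\Big)
   \ \leq\ \tfrac12dd'\Big(1-\frac{|k_i|}n\Big).
\]
Hence $\sum(1-|k_i|/n)\geq2$, the sum being taken over the lines which contain
tacnodes. If there are two such lines, both have $k_i=0$, and $n\geq3$ is odd. If
there are three, then $\sum|k_i|\leq n$, and the inequality is strict by parity.
\end{proof}

For a critical quadruple in characteristic $0$, the labels on $L_i$ are the integers
from $-\mu_i$ to $\mu_i+k_i$. The simple points have the labels $0$ and
$\mu_i+1,\dots,\mu_i+k_i$.

\begin{lem}\label{relations}
Let $p=0$, let $(n;k)$ be critical, and let $G$ be a factor of $F$ of degree $d$.
\begin{enumerate}
\item The sum of $m^2$ over the $3d$ points $P_i(m)$ in which $G$ meets the three
lines, counted with multiplicity, is $dc$.
\item The sum $W_i$ of the labels of the simple points of $\Sigma\cap L_i$ which lie
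on $G$ is $dk_i/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $G=q^d+(\alpha s+\beta t)q^{d-1}+\cdots$. Restriction to the three lines
gives $\alpha=\sum_{L_1}m^2$, $\beta=\sum_{L_2}m^2$ and
$\alpha+\beta=dc-\sum_{L_3}m^2$.

(ii) We intersect $G$ with the curve $E=\Delta_{0,n-2}$ of degree $n-1$. By
\eqref{euler} we have on $\Sigma$, for $0\leq j<n$,
\[
   E\,\Delta_{j+1,n-1}=(st)^{n-1-j}\,\pi_{j+1}\cdots\pi_{n-1}\,\Delta_{0,j-1}.
\]
The case $j=0$ shows that $E$ meets $\Sigma$ only on $L_1\cup L_2$. At a simple point
of $L_1$ with label $m=m_1(j)$, the order of $E$ is $n-1-j=\mu_1+m$. On a branch of a
tacnode with label $m=m_1(j)>0$, the function $\Delta_{j+1,n-1}$ has order $m$ by
Lemma~\ref{local}, so $E$ has order $\mu_1$. The same holds on $L_2$, since
\eqref{entries} is symmetric in $(s,k_1)$ and $(t,k_2)$. Therefore
$d(n-1)=d(\mu_1+\mu_2)+W_1+W_2$, which means $W_1+W_2=d(k_1+k_2)/2$. Permuting the
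lines gives two more equations, and (ii) follows.
\end{proof}

\subsection{If the exponents are equal in pairs}

\begin{prop}\label{symmetric}
Let $n=2h+1\geq3$ and $k_1=k_2=0$. If $k_3\neq0$, then $F$ has two irreducible
factors, of degrees $h+1$ and $h$. If $k_3=0$, it has $\min(n,4)$.
\end{prop}

\begin{proof}
If $L_3$ contains tacnodes, we may assume that the even integer $k_3$ is $\geq0$. By
\eqref{action}, the involution $x^l\mapsto(st)^{l-h}x^{2h-l}$ commutes with
$H_\theta$. Its eigenspaces give a factorization $F=F_+F_-$ with
$F_-=\Delta_{0,h-1}$. On $L_1$ and $L_2$ the factor $F_+$ has the labels $0,\dots,h$,
and $F_-$ has $1,\dots,h$. So each of them meets these two lines in distinct points.

For $s=t=1$ the involution multiplies $(x-1)^l$ by $(-1)^l$, modulo higher powers of
$x-1$. Hence on $L_3$ the factor $F_+$ has the labels with even index $j$, and $F_-$
has the others. The tacnode of order $m$ has the index $j=k_3+\mu_3-m$. So both of
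its branches lie on $F_+$ if $m\equiv\mu_3\pmod2$, and on $F_-$ otherwise.

Suppose that $F_\pm=GG'$, with degrees $d,d'\geq1$. These curves meet at $f$
tacnodes on $L_3$, where $1\leq f\leq\min(d,d')$. Their orders have the same parity
and are at most $r$, with $r=\mu_3$ for $F_+$ and $r=\mu_3-1$ for $F_-$. Thus
\[
   f(d+d'-f)\ \leq\ dd'\ \leq\ f(r+1-f).
\]
In both cases this gives $h\leq\mu_3$, that is, $k_3=0$.

Now let $k=0$. Exchanging $L_1$ and $L_3$ gives a second factorization $F=F'_+F'_-$,
whose factors meet $L_2$ and $L_3$ in distinct points. Each of the four forms
$\gcd(F_\pm,F'_\pm)$ meets all three lines in distinct points. It is therefore
constant, or it defines a smooth and hence irreducible plane curve. The two branches
of the tacnode of order $h$ on $L_3$ show that $F_+$ splits. If $h\geq2$, the tacnode
of order $h-1$ shows that $F_-$ splits. If $h=1$, then $F_-$ is linear.
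\end{proof}

In the case $k=0$ we can also read off the degrees on $L_3$: each of $F_+$ and $F_-$
splits into two parts whose degrees differ by at most one.

\section{Reduction of spectral curves}\label{sec3}

In this section we prove that $F(n;k)$ is irreducible over $\bar\QQ$ for every
critical quadruple, and we deduce Theorems A and B. For a quadruple of integers with
$n\geq1$ and $k_i\equiv n-1\pmod2$, we put
\[
    M=n+|k_1|+|k_2|+|k_3| .
\]
This number is odd. So the $\theta_i$ lie in $\frac12+\ZZ$, and there is no resonance
in characteristic $0$. Primes $p\geq M$ carry irreducibility from characteristic $0$
to characteristic $p$ (Section~\ref{sec3.1}). Primes slightly smaller than $M$ carry
it back, to a curve of larger degree (Section~\ref{sec3.2}). The factors of $F$ over
$\bar\QQ$ are integral at all odd places, and a bar denotes reduction at a fixed
place above $p$.

\subsection{Primes of good reduction}\label{sec3.1}

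\begin{lem}\label{good}
Let $p\geq M$ be an odd prime. Then $(n;k)$ is not resonant modulo $p$. If $F$ is
irreducible over $\bar\QQ$, then $\bar F$ is irreducible over $\bar\FF_p$.
\end{lem}

\begin{proof}
For $0<j<n$ the integers $2j-2\theta_i$ are odd, and less than $M$ in absolute value.
Since also $n\leq p$, there is no resonance. The labels are integers of absolute value
$<p/2$. So two labels which are opposite modulo $p$ are opposite in $\ZZ$.

Let $W=W(\bar\FF_p)$, and let $\mathcal S\subset\PP^2_W$ be the flat curve $F=0$. By
Lemmas~\ref{smooth} and~\ref{local}, at each closed point $\mathcal S$ is either
smooth over $W$ or has a complete local ring $W[[t,w]]/(w^2-u't^{2m})$. The unit $u'$
is a square, so the normalization of this ring is a product of two copies of
$W[[t]]$. Hence the normalization of $\mathcal S$ is smooth and proper over $W$. Its
generic fibre is geometrically connected by assumption. By Zariski's connectedness
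theorem its special fibre is connected, and therefore irreducible. This fibre maps
onto the curve $\bar F=0$.
\end{proof}

\subsection{Primes of bad reduction}\label{sec3.2}

From now on $(n;k)$ is critical. Then $M=2\theta_0$ and $0<\theta_l<\theta_0$ for
$l=1,2,3$. The letters $i,j,l$ will denote the indices $1,2,3$ in some order. We call
a prime $p$ \emph{exceptional} if, for some $l$,
\begin{equation}\label{exc}
   k_l=0\ \text{ and }\ p=n,\qquad\text{or}\qquad
   k_i=k_j\ \text{ and }\ p=n\pm k_l .
\end{equation}
Since at most one $k_l$ vanishes, there are at most two exceptional primes.

\begin{lem}\label{reduction}
Let $p$ be a prime with $M/2<p<M$, and put $a_r=|\theta_r-p/2|$ for $r=0,\dots,3$.
Then $\bar F=A\cdot\bar F(n^*;k^*)$, where the form $A$ and the integers $n^*,k^*_l$
have the following properties.
\begin{enumerate}
\item We have $1\leq n^*<n$, $k_l^*\equiv n^*-1\pmod2$ and
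$n^*+\sum_l|k_l^*|\leq p$.
\item If $m\in\ZZ$ and the reduction of $P_l(m)$ lies on $A$, then
$2|m|\geq p+1-a_0-a_l$.
\item If two of the $k_l^*$ vanish, then $p$ is exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\epsilon_r=\theta_r-p/2\in\ZZ$. Then $a_r<p/2$ and $\epsilon_0=a_0>0$. The
conditions $k_l\geq0$ read
\begin{equation}\label{dominant}
   \epsilon_0+\epsilon_l\geq\epsilon_i+\epsilon_j .
\end{equation}

Suppose that $0<\epsilon_r<n$. Since $\theta_r\equiv\epsilon_r\pmod p$, we can apply
Lemma~\ref{split} modulo $p$ to the exponent $\theta_r$. It splits off a factor of
degree $\epsilon_r$, and leaves the spectral polynomial in which $\theta_r$ is replaced
by $p-\theta_r$ and $n$ by $n-\epsilon_r$. We call this step a \emph{reflection}. It
preserves the numbers $a_0,\dots,a_3$ and the parity condition in (i).

The line $L_l$ corresponds to the partition $\{0,l\},\{i,j\}$ of the indices. Let $r'$
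be the partner of $r$ in this partition. On $L_l$, the labels of the factor which has
been split off are integers $m$ with
$p-\theta_r+\theta_{r'}<2m<\theta_r+\theta_{r'}$. Thus $|2m-p|<a_r+a_{r'}$, and
\begin{equation}\label{far}
   2|m'|\geq p+1-a_r-a_{r'}\qquad\text{for every integer }m'\equiv\pm m\pmod p .
\end{equation}

Now reflect, one after the other, all exponents with $\epsilon_r>0$. This is possible
because the final degree $n'=p-\frac12\sum a_r$ is positive. The final exponents are
$\theta'_r=p/2-a_r$. If $\epsilon_i>0$, then \eqref{dominant} gives
$a_i+a_j=\max(\epsilon_i\pm\epsilon_j)\leq a_0+a_l$. Hence by \eqref{far} all factors
split off so far satisfy (ii).

{\bf Case 1:} $a_0\leq a_1+a_2+a_3$. We take for $(n^*;k^*)$ the quadruple of
$\theta'$. We have $a_l\leq a_0+a_i+a_j$: this is clear if $\epsilon_l\geq0$, and
follows from \eqref{dominant} if $\epsilon_l<0$. So all eight numbers $\theta_r'$ and
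$n'-\theta_r'$ are $\leq p/2$. The largest of them is $\frac12(n^*+\sum|k_l^*|)$, which
proves (i). If two of the $k_l^*$ vanish, then $a_0=a_l$ and $a_i=a_j$ for some $l$.
Since $\theta_0\neq\theta_l$, the first equation gives $p=\theta_0+\theta_l=n+k_l$. The
second gives $k_i=k_j$ or $p=\theta_i+\theta_j=n-k_l$. In both cases $p$ is exceptional.

{\bf Case 2:} $a_0>a_1+a_2+a_3$. We replace each $\theta'_r$ by $n'-\theta'_r$, which
does not change the spectral polynomial. The new deviations from $p/2$ are
$\tilde\epsilon_r=a_r-\frac12(a_0+\dots+a_3)$, and only $\tilde\epsilon_0$ is positive.
One more reflection gives
\[
   (n^*;k^*)=(p-a_0;\,a_1,a_2,a_3),
\]
which satisfies (i). Since
$|\tilde\epsilon_0|+|\tilde\epsilon_l|=a_0-a_l$, the new factor satisfies (ii) by
\eqref{far}. If $a_i=a_j=0$, then $k_i=k_j$ and $p=n-k_l$. This proves (iii).
\end{proof}

\begin{prop}\label{step}
Assume that the spectral polynomials of all critical quadruples of degree less than
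$n$ are irreducible over $\bar\QQ$. Suppose that there is a prime $p$, not exceptional,
with $M/2<p<M$ and
\begin{equation}\label{ineq}
    3(2p-M+1)^2>M^2-1 .
\end{equation}
Then $F$ is irreducible over $\bar\QQ$.
\end{prop}

\begin{proof}
Let $F^*=F(n^*;k^*)$ be as in Lemma~\ref{reduction}. By part (iii) of that lemma,
Proposition~\ref{bezout} and our assumption, $F^*$ is irreducible over $\bar\QQ$. By
Lemma~\ref{good}, $\bar F^*$ is irreducible. So if $F$ is reducible, it has a
nonconstant factor $G$ such that $\bar G$ divides $A$. Lemma~\ref{relations}~(i) and
Lemma~\ref{reduction}~(ii) then give
\begin{equation}\label{contra}
   \theta_0^2+\dots+\theta_3^2-1=4c\ \geq\ \sum_{l=1}^3\,(p+1-a_0-a_l)^2 .
\end{equation}

Put $\tau=p-\theta_0>0$. Then \eqref{ineq} reads $(1+2\tau)^2>(4\theta_0^2-1)/3$, and
$p+1-a_0-a_l=1+\tau+\min(\theta_l,p-\theta_l)$. If $\theta_l\leq p/2$, then
\[
  (p+1-a_0-a_l)^2-\theta_l^2>(1+\tau)^2>\tfrac14(1+2\tau)^2>\tfrac13(\theta_0^2-1).
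\]
If $\theta_l>p/2$, then
\[
  (p+1-a_0-a_l)^2-\theta_l^2\geq(1+2\tau)^2-\theta_0^2>\tfrac13(\theta_0^2-1).
\]
Summing over $l$, we contradict \eqref{contra}.
\end{proof}

For small $M$ there may be no suitable prime. The following criteria will cover these
cases.

\begin{lem}\label{small}
The form $F$ is irreducible over $\bar\QQ$ in each of the following cases.
\begin{enumerate}
\item Some $k_l$ is equal to $1$.
\item $p=M-2e$ is prime, for an integer $e$ with $1\leq e\leq\min_lk_l$.
\item $p=n$ is prime, one of the $k_l$ is $0$, and another one is $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $F=GG'$, with nonconstant factors.

(i) The line $L_l$ contains only one simple point with nonzero label. By
Lemma~\ref{relations}~(ii) it lies on both $G$ and $G'$, which is impossible.

(ii) By Lemma~\ref{split} we have $\bar F=A\,\bar F^*$, where $F^*=F(n-e;k-e)$ and $A$
has degree $e$. The form $\bar F^*$ is nonconstant. It is squarefree by
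Lemmas~\ref{good} and~\ref{smooth}, because $M-4e<p$. On $L_l$ the labels of $A$ are the
$e$ largest labels of $F$. They exceed the absolute values of all labels of $F^*$, since
$e\leq k_l$. They are less than $p/2$, since $k_i+k_j\geq2e$. So $A$ meets each line in
distinct points, none of which lies on $\bar F^*$. Hence $\bar F$ is squarefree, and
$\bar G$ and $\bar G'$ are coprime.

By Lemma~\ref{smooth}, the resultant of $G$ and $G'$ with respect to $q$ is a constant
times a monomial in $s$, $t$ and $s-t$. Its reduction is nonzero. So $\bar G$ and
$\bar G'$ meet only on the three lines. But every component of $A$ meets every component
of $\bar F^*$, and does so outside these lines. Thus all components of $\bar F$ lie on
$\bar G$, or all lie on $\bar G'$, a contradiction.

(iii) We may assume that $k=(2,0,k_3)$, with $0<k_3<p$. The simple points on $L_1$ with
nonzero label have the indices $0$ and $1$, and the labels $(p\pm1)/2$. By
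Lemma~\ref{relations}~(ii), one lies on $G$ and the other on $G'$. They have the same
reduction $P$, so $\bar F$ is singular at $P$. On the other hand, for $s=1$,
\[
    F=b_0\,\Delta_{1,n-1}-t\,\pi_1\,\Delta_{2,n-1}.
\]
The $p$ labels are distinct modulo $p$. So $b_0$ and $\Delta_{1,n-1}$ vanish at $P$, and
$\Delta_{2,n-1}$ does not. Also $\pi_1\equiv-k_3^2/4\not\equiv0$ by \eqref{entries}.
Hence $\bar F$ is smooth at $P$, a contradiction.
\end{proof}

\subsection{The proof of Theorem B}

We use the following consequence of the theorem of Rohrbach and Weis \cite{RW}:
consecutive primes $p<p'$ with $p\geq127$ satisfy $p'<\frac{14}{13}\,p$.

\begin{prop}\label{critical}
If $(n;k)$ is critical, then $F(n;k)$ is irreducible over $\bar\QQ$.
\end{prop}

\begin{proof}
We argue by induction on $n$. Suppose first that $M\geq91$. Then there are at least
three primes $p$ with $0.79\,M<p<M$. For $M\leq137$ this can be read off from the list
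\[
   79,\ 83,\ 89,\ 97,\ 101,\ 103,\ 107,\ 109,\ 113,\ 127,\ 131 .
\]
For $M\geq139$ it follows from \cite{RW}, since $(13/14)^3>0.8$. These primes satisfy
\eqref{ineq}, because $3\cdot0.58^2>1$. One of them is not exceptional, so
Proposition~\ref{step} applies.

Now let $M\leq89$, and let $p=M-2e$ be the largest prime below $M$. Then
$1\leq e\leq3$. By Lemma~\ref{small}~(i) and~(ii) we may assume that no $k_l$ is $1$ and
that $\min_lk_l<e$. So the $k_l$ are even, $n$ is odd, and $M\geq9$. If $M=11$, then
$n=7$ and $k$ is a permutation of $(0,2,2)$, so Lemma~\ref{small}~(iii) applies.

Let $M\neq11$. By the maximality of $p$ we have $M\geq17$ if $e=2$, and $M\geq29$ if
$e=3$. Inequality \eqref{ineq} reads $3(M+1-4e)^2>M^2-1$. It holds for
$(e,M)=(1,9),(2,17),(3,29)$, and for all larger $M$ with the same $e$. So
Proposition~\ref{step} applies unless $p$ is exceptional.

Suppose that $p$ is exceptional, and consider the cases of \eqref{exc}. If $k_l=0$ and
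$p=n$, then $k_i+k_j=2e\leq6$, so $k_i$ or $k_j$ is $2$. If $k_i=k_j$ and $p=n+k_l$, then
$k_i=e$; hence $k_i=2$, and $k_l=0$ because the smallest of the three is less than $e$.
If $k_i=k_j$ and $p=n-k_l$, then $k_i+k_l=e\leq3$; again $k_i=2$ and $k_l=0$. In all
cases Lemma~\ref{small}~(iii) applies.
\end{proof}

We can now finish the proof of Theorem~B. The resonant case was treated in
Section~\ref{sec1.2}. In the nonresonant case $F$ is squarefree by Lemma~\ref{smooth}. By
Propositions~\ref{bezout} and~\ref{symmetric}, it remains to show that $F$ is irreducible
over $\kappa$ when $(n;k)$ is the image of a critical quadruple. For $p=0$ this is
Proposition~\ref{critical}. For $p>0$ we have $p\geq M$. Indeed, otherwise $\theta_0$ would
be the image of the integer $(M-p)/2$, which lies between $1$ and $n-1$. So the claim
follows from Proposition~\ref{critical} and Lemma~\ref{good}.\qed

\subsection{The proof of Theorem A}

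By Proposition~\ref{five}, we only have to apply Theorem~B to those forms in
\eqref{factors} which have positive degree.

The exponents of $Q_0$ have the shape $\frac12(n_0\pm n_1\pm n_2\pm n_3)$. For
$0<e<n_0$, the integers $2e-(n_0\pm n_1\pm n_2\pm n_3)$ are odd and less than $p$ in
absolute value. As $n_0\leq p$, there is no resonance. Since $n_0>0$, the integers
$n_1,n_2,n_3$ are less than $p$, and so they vanish in $\kappa$ only if they are zero.
Theorem~B now gives the assertion about $Q_0$. The same argument applies to $Q_1$, $Q_2$
and $Q_3$.

In $D$ we change the signs of all three parameters. Its exponents then become
$\delta+n_0,\dots,\delta+n_3$ modulo $p$. These integers lie between $\delta$ and
$p-\delta$, so there is no resonance. They do not form two equal pairs, because
$\sum n_i$ is odd. Hence $D$ is irreducible.

Finally we count. If some $Q_i$ has two factors, then two of the others are constant. If
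it has three or four, then the other three are constant. So there are at most five
components.\qed

\subsection{Two examples}

For $\theta=0$ we get $(n_0,\dots,n_3)=(p,0,0,0)$ and $\delta=0$. So in the case of
logarithmic local monodromy Dwork's curve is reduced. It consists of three lines for
$p=3$, and of four smooth plane curves for $p\geq5$.

For $p=13$ and $\theta=(10,11,11,11)$ we may start with $(2,-7,-7,-7)$. One step leads to
$(n_0,\dots,n_3)=(3,2,2,2)$ and $\delta=2$. The curve is the union of an irreducible
cubic, three smooth conics, and a fourth smooth conic counted twice.

\end{document}
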